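\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
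\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleleft}
\newcommand{\Vect}{\mathsf{Vec}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rees}{Rees}

\title{Simple semigroup categories come from finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Rees theorem, a finite $0$-simple semigroup is a matrix semigroup over a group, so that inverses appear although none were asked for. We prove the corresponding theorem for linear categories, with finite tensor categories in the role of groups. First, we establish a Schur lemma: the endomorphisms of any simple transitive $2$-representation of any finitary $2$-category form a finite tensor category. Then we classify the simple semigroup categories which are either finitary, or finite abelian with exact product. They consist of bimodules in a finite tensor category, multiplied through a fixed sandwich bimodule. No unit, duality, braiding or fibre functor is assumed. This describes all idempotent cells of finitary $2$-categories, the layers of the module category of any finite-dimensional bialgebra, and all finite connected invertible solutions of the pentagon equation.
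\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Antipodes often exist without having been postulated. Berger, Saracco and Vercruysse \cite{BSV} proved that an algebra is a Hopf algebra as soon as the closed structure of vector spaces lifts to a normal closed structure on its modules. Halbig, Saracco and Zorman \cite{HSZ} showed that the analogous statement for monads fails, so a closed structure does not always produce duals. In a parallel line of work, Etingof and Penneys \cite{EP} and McRae \cite{McR} obtained rigidity for large classes of braided categories whose unit is a dualizing object. All these positive results start from something that already resembles a duality: a functor to vector spaces preserving internal homs, or a dualizing object.

For finite sets nothing of the kind is needed. By the theorem of Suschkewitsch and Rees \cite{Rees}, a finite $0$-simple semigroup consists of the matrices over a \emph{group} with at most one non-zero entry, multiplied by the rule $X*Y=X\Pi Y$ for a fixed sandwich matrix $\Pi$. Every finite semigroup is filtered by ideals whose layers are either of this form or null. Thus associativity and finiteness create groups on their own. It is natural to ask whether they also create rigid categories.

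Two cases have been understood. An associative product on the category of finite-dimensional vector spaces is an invertible solution of the pentagon equation, or a tricocycloid (see \cite{Street} and \cite[\S4.2]{BSV}). Baaj and Skandalis \cite{BS} in the unitary case, and Davydov \cite{Dav} and Militaru \cite{Mil} in general, showed that every such solution comes from a Hopf algebra. In $2$-representation theory, Mazorchuk and Miemietz \cite{MM1} proved a Schur lemma and a structure theorem for strongly regular cells of \emph{fiat} $2$-categories, in which adjoints are part of the hypotheses. Adjoints are also assumed in Stroi\'nski's work on semigroup categories \cite{Str}.

In this paper we answer the question with no assumption on units or adjoints. The rigid category is found as follows.

\begin{theorem*}[Theorem \ref{thm:schur} and Corollary \ref{cor:schur}]
The endomorphisms of a simple transitive $2$-representation of a finitary $2$-category form a finite tensor category. The same holds for the exact endomorphisms of a simple module over a finite abelian semigroup category with exact product and exact action.
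\end{theorem*}

If the acting category is already a finite tensor category, this follows from the theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST} together with \cite{EO}.

Let now $\cD$ be a finite tensor category, let $A$ and $B$ be non-zero algebras in $\cD$, and let $\Pi$ be an $(A,B)$-bimodule. The \emph{Rees category} $\Rees(\cD;B,A;\Pi)$ is the category of $(B,A)$-bimodules in $\cD$ with the product
\[X*Y=X\ot_A\Pi\ot_BY.\]
Write $\Omega(Y)=\Pi\ot_BY\ot_A\Pi$. Our main result says that there are no other simple examples.

\begin{theorem*}[Theorem \ref{thm:rees}]
\leavevmode
\begin{enumerate}[leftmargin=0.8cm]
\item A finitary semigroup category is simple if and only if it is equivalent to the category of projective objects of a Rees category, with $\Omega$ faithful on projective objects.
\item A finite abelian semigroup category with exact product is simple if and only if it is equivalent to a Rees category with $\Omega$ faithful.
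\end{enumerate}
\end{theorem*}

Both kinds of categories are, or sit inside, finite closed categories. The theorem shows that their internal homs are computed in a rigid category, although no functor to one was given. It attaches a Morita class of finite tensor categories to every idempotent two-sided cell of a finitary $2$-category, and to every non-null layer of the module category of a finite-dimensional bialgebra. We do not obtain a classification for arbitrary right exact products; Remark \ref{rem:limits} shows that the obvious extension of (2) is false.

The main tool is a maximum principle for lax module functors. The use of Perron--Frobenius theory in this setting goes back to \cite{EO,MM2}. Proposition \ref{prop:unit} replaces the observation in \cite{Dav,Mil} that a finite-dimensional algebra contains the inverses of its invertible matrices. In \S\ref{ssec:finitary} we adapt Skryabin's method \cite{Skr} of showing that the relations of a minimal presentation generate a proper stable ideal.

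Section \ref{sec:prelim} collects the definitions and introduces Rees categories. Section \ref{sec:schur} proves the Schur lemma and a criterion for adjoints to be module functors. Section \ref{sec:rees} contains the classification, and Section \ref{sec:cons} its consequences.

Throughout, $k$ is an algebraically closed field, all categories are additive and $k$-linear, and all functors are $k$-linear. A finite tensor category is a finite rigid monoidal category with simple unit \cite{EGNO}.

\section{Semigroup categories and their modules}\label{sec:prelim}

\subsection{Finite and finitary categories}

A category is \emph{finite} if it is equivalent to the finite-dimensional modules over a finite-dimensional algebra, and \emph{finitary} if it is equivalent to the finitely generated projective ones. A finitary category $\cA$ is the category $\Proj\widehat\cA$ of projective objects in the finite category $\widehat\cA$ of finite-dimensional presheaves on $\cA$. A functor between finite categories has a left (right) adjoint if and only if it is left (right) exact. An exact functor is faithful if and only if it kills no non-zero object.

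A full subcategory of a finite category is \emph{topologizing} if it is closed under finite direct sums and subquotients. The topologizing subcategories of $\widehat\cA$ are the categories $\widehat{\cA/\cJ}$, and they correspond bijectively to the ideals of morphisms $\cJ$ of $\cA$. In particular they are finite categories and satisfy the descending chain condition.

\begin{definition}
A \emph{semigroup category} is a category with a bilinear product $\ot$ and an invertible associator satisfying the pentagon axiom. We consider two kinds.
\begin{enumerate}[label={\itshape(\alph*)},leftmargin=0.8cm]
\item The category is finitary. An \emph{ideal} is then an ideal of morphisms which is stable under tensoring with objects on both sides.
\item The category is finite and $\ot$ is exact in each variable. An \emph{ideal} is then a topologizing subcategory which is stable under tensoring with objects on both sides.
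\end{enumerate}
In either case the category is \emph{simple} if $\ot\neq0$ and there are no non-zero proper ideals.
\end{definition}

In case (a) the product extends to a right exact product on $\widehat\cA$. In a simple semigroup category the products generate everything, so some triple product is non-zero.

\subsection{Modules and module functors}

A right action of a semigroup category $\cS$ on a category $\cR$ is a bilinear functor $\act\colon\cR\times\cS\to\cR$ with natural isomorphisms $(r\act c)\act c'\cong r\act(c\ot c')$ satisfying the pentagon axiom. A \emph{lax module functor} is a functor $G$ with natural morphisms
\[\gamma_{r,c}\colon G(r)\act c\to G(r\act c)\]
compatible with these isomorphisms. \emph{Oplax} module functors have the arrows reversed, and a \emph{module functor} has invertible structure maps. The right adjoint of a module functor is lax, its left adjoint is oplax, and the units and counits are module transformations \cite{Kelly}. Everything below has an evident version for left actions.

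\begin{definition}
An \emph{$\cS$-category} is a finite category $\cR$ with an action of $\cS$ in which every functor $-\act c$ is exact. It is \emph{simple} if the action is non-zero and no non-zero proper topologizing subcategory is stable under it. It is \emph{of finite type} if there is $p\in\cS$ such that every $c\in\cS$ receives a morphism $p^{\oplus n}\to c$ for which $r\act p^{\oplus n}\to r\act c$ is an epimorphism for all $r$.
\end{definition}

Finite type is automatic if $\cS$ is finitary. It is also automatic if $\cS$ is finite and the action is exact in both variables: take for $p$ a projective generator.

\begin{lemma}\label{lem:simple}
Let $\cR$ be a simple $\cS$-category and $0\ne r\in\cR$. Then every object of $\cR$ is a subquotient of some $r\act c$. A non-zero exact module functor from $\cR$ to an $\cS$-category is faithful.
\end{lemma}

\begin{proof}
The objects killed by all $-\act c$ form a proper stable topologizing subcategory, so $r$ is not one of them. Hence the subquotients of the objects $r\act c$ form a non-zero stable topologizing subcategory. The objects killed by an exact module functor also form a stable topologizing subcategory.
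\end{proof}

\begin{example}\label{ex:adjoint}
Let a finitary semigroup category $\cA$ act on a finitary category $\cM$, and write $\bullet$ for the action and for its right exact extension to an action of $\widehat\cA$ on $\widehat\cM$. For $c\in\cA$ the functor $-\bullet c$ has the exact right adjoint
\[y\act c:=y(-\bullet c).\]
This \emph{adjoint action} makes $\widehat\cM$ an $\cS$-category of finite type, where $\cS$ is $\cA$ with arrows and product reversed. The subcategory $\widehat{\cM/\cJ}$ is stable under $\act$ exactly when $\cJ$ is stable under $\bullet$. So $\widehat\cM$ is simple if and only if the action on $\cM$ is non-zero and has no non-zero proper stable ideals. One then calls $\cM$ \emph{simple transitive} \cite{MM2}.

Passing to adjoints identifies the right exact module functors for $\bullet$ with the left exact module functors for $\act$. It reverses both the functors and the module transformations, and therefore it preserves adjunctions of module functors.
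\end{example}

\subsection{Rees categories}

We keep the notation of the introduction. The associator of $\Rees(\cD;B,A;\Pi)$ is that of the relative tensor products.

\begin{proposition}\label{prop:reessimple}
Let $\cC=\Rees(\cD;B,A;\Pi)$.
\begin{enumerate}[leftmargin=0.8cm]
\item $\Proj\cC$ is closed under $*$. It is simple if and only if $\Omega$ is faithful on $\Proj\cC$.
\item If $*$ is exact, then $\cC$ is simple if and only if $\Omega$ is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be a projective generator of $\cD$. For $0\neq W\in\cD$, the objects $Q\ot W$ and $W\ot Q$ are again projective generators, and projective objects of $\cD$ are injective \cite[\S\S4.2, 6.1]{EGNO}. The bimodule $P=B\ot Q\ot A$ is a projective generator of $\cC$. We have $P*P\cong B\ot Q\ot\Pi\ot Q\ot A$, which is projective, and
\[P*Y*P\cong B\ot Q\ot\Omega(Y)\ot Q\ot A\]
naturally in $Y$. So if $\Omega(Y)\ne0$, then $P*Y*P$ is a projective generator. For a morphism $g$ of $\cD$, the morphism $Q\ot g\ot Q$ is the direct sum of a zero morphism and the identity of $Q\ot\im g\ot Q$. So if $\Omega(f)\neq0$, then the identity of a projective generator factors through $P*f*P$. This proves both ``if'' statements.

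Conversely, the morphisms killed by $\Omega$ form an ideal in case (1). In case (2) the displayed formula shows that $\Omega$ is exact, and the objects it kills form an ideal. These ideals are proper as soon as some triple product is non-zero.
\end{proof}

\begin{example}
\leavevmode
\begin{enumerate}[leftmargin=0.8cm]
\item Let $\cD$ be the vector spaces graded by a finite group $G$, and let $A$ and $B$ be products of copies of $k$. A matrix with entries in $G\cup\{0\}$ defines a bimodule $\Pi$, and one obtains the linearization of a Rees matrix semigroup.
\item For $\cD=\Vect$ and $A=B=\Pi$, the projective objects are the projective $A$-bimodules under $\ot_A$. These are the categories that occur in \cite{MM1}.
\item Let $\cD$ be the comodules over a finite-dimensional Hopf algebra $H$, and take $B=k$ and $A=\Pi=H$. The Rees category consists of the Hopf modules, so it is $\Vect$ with the product $X\ot H\ot Y$. Its associator is built from the Galois map of $H$. Thus $\cD$ need not be semisimple even if the Rees category is.
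\end{enumerate}
\end{example}

\section{Towards Schur's lemma}\label{sec:schur}

In this section $\cR$ is a simple $\cS$-category. The letter $L$ runs over its simple objects, up to isomorphism.

\subsection{A maximum principle}

A \emph{dimension} on a finite category is a real function on objects which is additive on short exact sequences and positive on non-zero objects. Call $c\in\cS$ \emph{positive} if every simple object is a composition factor of every $L\act c$. Positive objects exist by Lemma \ref{lem:simple}, and so every object of $\cS$ is a direct summand of a positive one. For positive $c$, the Perron--Frobenius theorem gives $\lambda_c>0$, a dimension $d_c$ and weights $w_L>0$ such that
\begin{equation}\label{eq:PF}
d_c(r\act c)=\lambda_c\,d_c(r),\qquad \sum_Lw_L[L\act c]=\lambda_c\sum_Lw_L[L],
\end{equation}
where brackets denote classes in the real Grothendieck group. Every non-negative additive solution of the first equation is a multiple of $d_c$, and no other eigenvalue admits a dimension as a solution.

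We say that an $\cS$-category $\cE$ \emph{grows like} $\cR$ if, for each positive $c$, it has a dimension $d$ with $d(y\act c)=\lambda_cd(y)$. This holds if there is an exact faithful module functor $U\colon\cE\to\cR$, since we may take $d=d_c\circ U$.

\begin{proposition}\label{prop:max}
Suppose that $\cE$ grows like $\cR$. Let $G\colon\cR\to\cE$ be a left exact lax module functor whose structure maps are monomorphisms. Then $G$ is exact and its structure maps are invertible. The same holds for a right exact oplax module functor whose structure maps are epimorphisms.
\end{proposition}

\begin{proof}
The second statement is the first for the opposite categories. Put
\[\delta(r)=\sum_L[r:L]\,[G(L)]-[G(r)],\]
an element of the Grothendieck group of $\cE$. For an exact sequence $0\to r'\to r\to r''\to0$, left exactness gives $\delta(r)\ge\delta(r')+\delta(r'')$ coefficientwise, with equality if and only if $G$ is exact on it. Hence $\delta\ge0$, and the objects with $\delta(r)=0$ form a topologizing subcategory.

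Fix a positive $c$ and a dimension $d$ on $\cE$ as above. Let $g$ be the additive function on $\cR$ with $g(L)=d(G(L))$. Then
\[\lambda_c\,g(L)=d\big(G(L)\act c\big)\le d\big(G(L\act c)\big)\le g(L\act c).\]
Multiply by $w_L$ and sum over $L$. By \eqref{eq:PF} the two ends become equal, so all these inequalities are equalities. In particular $\delta(L\act c)=0$. As $c$ was any positive object, Lemma \ref{lem:simple} gives $\delta=0$, so $G$ is exact.

Now $g=d\circ G$, and the equality $g(r\act c)=\lambda_cg(r)$ extends from simple objects to all objects. So $\gamma_{r,c}$ is a monomorphism between objects of the same dimension, hence invertible. Passing to direct summands removes the condition that $c$ be positive.
\end{proof}

\begin{corollary}\label{cor:max}
Suppose that $\cE$ grows like $\cR$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
\item Every left exact or right exact module functor $\cR\to\cE$ is exact.
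\end{enumerate}
Let moreover $F\colon\cR\to\cE$ be an exact module functor and $G\subseteq F$ a subfunctor, and identify $F(r)\act c$ with $F(r\act c)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm,resume]
\item If $G$ is left exact and $G(r)\act c\subseteq G(r\act c)$ for all $r,c$, then equality holds, and $G$ and $F/G$ are exact module functors.
\item If $G$ preserves epimorphisms and $G(r\act c)\subseteq G(r)\act c$ for all $r,c$, then equality holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are immediate. In (c), the functor $F/G$ is right exact and oplax, and its structure maps are epimorphisms.
\end{proof}

\subsection{The category of endomorphisms}

Let $\cD=\End_\cS(\cR)$ be the monoidal category of exact module endofunctors of $\cR$ and module transformations. Fix an injective cogenerator $I$ of $\cR$.

\begin{lemma}\label{lem:D}
The category $\cD$ is abelian, with pointwise kernels and cokernels, and composition is exact in both variables. The functor $F\mapsto F(I)$ is exact and faithful. For positive $c$ and $F\in\cD$ there is $\mu_F\geq0$ with $d_c\circ F=\mu_Fd_c$. The unit $\id$ is simple.
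\end{lemma}

\begin{proof}
The pointwise kernel of a morphism in $\cD$ is a left exact module functor, so it is exact by Corollary \ref{cor:max}(a). The image and the cokernel are then exact module functors too. An exact functor vanishing on $I$ is zero. This gives the first two sentences.

The function $d_c\circ F$ is a non-negative additive solution of \eqref{eq:PF}, hence a multiple of $d_c$. A non-zero subobject $F\subseteq\id$ is faithful by Lemma \ref{lem:simple}. So $F(L)=L$ and $\mu_F=1$, which forces $F=\id$.
\end{proof}

From now on $\cR$ is also of finite type, with $p$ as in the definition. Given $y\in\cR$, choose a basis of $\Hom(y\act p,I)$ and assemble it into a morphism
\[b_y\colon y\act c_y\to I,\qquad c_y=p^{\oplus n}.\]
For $F\in\cD$ and a morphism $g\colon z\to F(y)$, put
\[u_g\colon\ z\act c_y\xrightarrow{\,g\act c_y\,}F(y)\act c_y\cong F(y\act c_y)\xrightarrow{\,F(b_y)\,}F(I).\]

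\begin{lemma}\label{lem:gen}
There is a smallest subobject $\Gamma_g\subseteq F$ in $\cD$ such that $g$ factors through $\Gamma_g(y)$, and $\Gamma_g(I)=\im u_g$.
\end{lemma}

\begin{proof}
For an injective object $J$, let $\Gamma(J)\subseteq F(J)$ be the sum of the images of the morphisms $F(b)\circ\gamma_{y,c}\circ(g\act c)$, over all $c\in\cS$ and all $b\colon y\act c\to J$. By the finite type condition only $c=p$ is needed, so $\Gamma(I)=\im u_g$.

For arbitrary $r$, choose a monomorphism $j\colon r\to J$ into an injective object and put $\Gamma(r)=F(j)^{-1}\Gamma(J)$. By injectivity this is independent of $j$ and defines a subfunctor. It is left exact, since $\Gamma(r')=F(r')\cap\Gamma(r)$ for $r'\subseteq r$.

Let $c'\in\cS$, and let $j'\colon J\act c'\to J'$ be a monomorphism into an injective object. Using the morphisms $j'\circ(b\act c')\colon y\act(c\ot c')\to J'$, we see that $F(j')$ maps $\Gamma(J)\act c'$ into $\Gamma(J')$. Since $j'\circ(j\act c')$ is a monomorphism, we get $\Gamma(r)\act c'\subseteq\Gamma(r\act c')$. So $\Gamma\in\cD$ by Corollary \ref{cor:max}(b).

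By construction, $g\act c$ factors through $\Gamma(y\act c)=\Gamma(y)\act c$. Hence the image of $z$ in $F(y)/\Gamma(y)$ is killed by all $-\act c$, and it is zero by Lemma \ref{lem:simple}. Finally, if $g$ factors through $F'(y)$ for a subobject $F'\subseteq F$, then $\im u_g\subseteq F'(I)$, and therefore $\Gamma\subseteq F'$.
\end{proof}

\begin{lemma}\label{lem:finite}
The category $\cD$ is finite.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:D}, its objects have finite length and its morphism spaces are finite-dimensional. Let $P$ be a projective generator of $\cR$. It suffices to represent the exact faithful functor $F\mapsto\Hom(P,F(I))$.

Consider the pairs $(F,g)$ with $g\colon P\to F(I)$ and $\Gamma_g=F$. By Lemma \ref{lem:gen}, $F(I)$ is a quotient of $P\act c_I$, so we may choose a pair for which its length is maximal. Let $g'\colon P\to F'(I)$ be arbitrary. The subobject $\Gamma_{(g,g')}\subseteq F\oplus F'$ projects onto $F$, and by maximality this projection is invertible. So some morphism $F\to F'$ sends $g$ to $g'$. It is unique because $\Gamma_g=F$.
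\end{proof}

\subsection{Recovering the identity}

An injective map from a finite set to itself has a power equal to the identity. The next statement is the analogue for $\cD$.

\begin{proposition}\label{prop:unit}
Let $0\neq F\in\cD$. Then $\id$ is a subquotient of a finite direct sum of powers $F^n$ with $n\ge1$.
\end{proposition}

\begin{proof}
Let $\cT\subseteq\cD$ be the full subcategory of such direct sums. It is a semigroup category acting on $\cR$ from the left by exact functors. Choose a minimal non-zero topologizing subcategory $\cH\subseteq\cR$ stable under $F$. Since $F$ is faithful, $\cH$ is a simple left $\cT$-category. The $\cT$-category $\cR$ grows like $\cH$. Indeed, $d_c\circ t=\mu_td_c$ for $t\in\cT$, and if $t$ is positive on $\cH$, then restriction to $\cH$ shows that $\mu_t$ is its Perron--Frobenius eigenvalue there.

Let $z$ be a projective generator of $\cH$, and write $b=b_z\colon z\act c_z\to I$. Put
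\[K=\bigcap\big\{\ker u_g : t\in\cT,\ g\colon z\to t(z)\big\}\subseteq z\act c_z.\]
We claim that $b(K)=0$.

The functor $\varphi=-\act c_z\colon\cH\to\cR$ is an exact left $\cT$-module functor, through the isomorphisms $\varphi(th)\cong t\varphi(h)$ given by the structure maps of $t$. For $h\in\cH$ define
\[\psi_0(h)=\sum_{f\colon z\to h}\varphi(f)(K)\subseteq\varphi(h).\]
This subfunctor of $\varphi$ preserves epimorphisms, because $z$ is projective in $\cH$. For $t\in\cT$, let $\psi_t(h)$ be the smallest subobject $W\subseteq\varphi(h)$ with $\psi_0(th)\subseteq t(W)$. It is the image of $t^L\psi_0(th)\to\varphi(h)$, where $t^L$ is the left adjoint of the functor $t\colon\cR\to\cR$. So $\psi_t$ is also a subfunctor preserving epimorphisms. Put $\psi_+=\sum_{t\in\cT}\psi_t$ and $\psi=\psi_0+\psi_+$. For $s,t\in\cT$ the definitions give
\[\psi_0(sh)\subseteq s\,\psi_s(h),\qquad\psi_t(sh)\subseteq s\,\psi_{ts}(h).\]
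Consequently
\[\psi(sh)\subseteq s\,\psi_+(h)\subseteq s\,\psi(h).\]
By Corollary \ref{cor:max}(c), applied to the simple $\cT$-category $\cH$, the two ends are equal. Taking $s=F$, which is exact and faithful, we get $\psi_+=\psi$. In particular $K\subseteq\psi_0(z)\subseteq\psi_+(z)$.

On the other hand $u_g=t(b)\circ\varphi(g)$ kills $K$ for every $g\colon z\to t(z)$. Hence $\psi_0(tz)\subseteq\ker t(b)=t(\ker b)$, that is, $\psi_t(z)\subseteq\ker b$. This proves the claim.

The intersection defining $K$ is a finite one. Taking a direct sum, we may write $K=\ker u_g$ for a single $g\colon z\to t(z)$. Let $\Gamma\subseteq t\oplus\id$ be the subobject generated by $(g,\id_z)$. By Lemma \ref{lem:gen}, $\Gamma(I)$ is the image of $(u_g,b)$. Since $\ker u_g\subseteq\ker b$, the projection $\Gamma(I)\to t(I)$ is a monomorphism, and hence so is $\Gamma\to t$. The projection $\Gamma\to\id$ is non-zero, so it is an epimorphism because $\id$ is simple.
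\end{proof}

\subsection{Schur's lemma}

\begin{theorem}\label{thm:schur}
If $\cR$ is a simple $\cS$-category of finite type, then $\End_\cS(\cR)$ is a finite tensor category.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:D} and \ref{lem:finite}, only rigidity remains. Let $0\neq F\in\cD$. By Proposition \ref{prop:unit} there is $F'\in\cD$ such that $\id$ is a subquotient of $FF'$ and of $F'F$. So every $X\in\cD$ is a subquotient of $FF'X$ and of $XF'F$. Thus $\cD$ is simple both as a right and as a left $\cD$-category.

Fix $X\in\cD$, and let $G\colon\cD\to\cD$ be the right adjoint of the right module functor $Y\mapsto XY$. It is a left exact lax module functor. For fixed $Y$, the structure maps
\[\gamma_{Y,N}\colon G(Y)N\to G(YN)\]
form a module transformation, in the variable $N$, from an exact module functor to a left exact lax one. Its kernel $K$ satisfies the hypotheses of Corollary \ref{cor:max}(b). Hence $K(N)\cong K(\id)N=0$, since $\gamma_{Y,\id}$ is invertible. So the structure maps of $G$ are monomorphisms, and by Proposition \ref{prop:max} they are invertible.

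We now have an adjunction of module functors between $Y\mapsto XY$ and $Y\mapsto G(\id)Y$. As in \cite[\S9]{SZ}, evaluating its unit and counit at $\id$ exhibits $G(\id)$ as a dual of $X$ on one side. The left action gives the dual on the other side.
\end{proof}

\begin{corollary}\label{cor:schur}
Let $\cM$ be a simple transitive module over a finitary semigroup category. Then the right exact module endofunctors of $\widehat\cM$ form a finite tensor category, which is equivalent to the category of module endofunctors of $\cM$.
\end{corollary}

\begin{proof}
By Example \ref{ex:adjoint} and Corollary \ref{cor:max}(a), the first category is obtained from $\End_\cS(\widehat\cM)$ by reversing arrows and product. So it is a finite tensor category. By rigidity each of its objects has an exact right adjoint, and hence preserves projective objects.
\end{proof}

A finitary $2$-category gives a finitary semigroup category, namely the direct sum of its hom categories, and its $2$-representations give modules. A module functor automatically respects the identity $1$-morphisms, because its structure map at their sum is an invertible idempotent. So Corollary \ref{cor:schur} is the statement announced in the introduction.

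\subsection{Adjoints of module functors}

\begin{proposition}\label{prop:adj}
Let $\cR$ be a simple $\cS$-category of finite type, $\cE$ an $\cS$-category, and $U\colon\cE\to\cR$ an exact faithful module functor. Suppose that every object of $\cE$ is a subquotient of $F(r)$, for some $r\in\cR$ and some exact module functor $F\colon\cR\to\cE$. Then both adjoints of $U$ are exact, and their structure maps are invertible.
\end{proposition}

\begin{proof}
Note that $\cE$ grows like $\cR$. Let $G$ be the right adjoint of $U$. Choose $F$, $r$ and a subobject $y\subseteq F(r)$ with an epimorphism $e\colon y\to G(I)$. Its adjunct $U(y)\to I$ extends to a morphism $f\colon UF(r)\to I$. The adjunct $f^\sharp\colon F(r)\to G(I)$ of $f$ extends $e$, so it is an epimorphism.

By Theorem \ref{thm:schur}, the functor $Z=UF$ has a right adjoint $Z'$ in $\cD$, with counit $\varepsilon\colon UFZ'\to\id$ in $\cD$. Let $\tau\colon FZ'\to G$ be the adjunct of $\varepsilon$, which is a module transformation. Writing $f=\varepsilon_I\circ Z(f')$ with $f'\colon r\to Z'(I)$, we get $f^\sharp=\tau_I\circ F(f')$. So $\tau_I$ is an epimorphism.

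Corollary \ref{cor:max}(b) applies to $\ker\tau$, so $\im\tau$ is an exact module functor. The functor $G/\im\tau$ is left exact and vanishes on $I$, hence it is zero. This settles the right adjoint. The argument used only the maximum principle and the rigidity of $\cD$, which are self-dual. Applied to the opposite categories, it settles the left adjoint.
\end{proof}

\section{When is a semigroup category a Rees category?}\label{sec:rees}

We use two standard facts about a finite tensor category $\cD$. A finite left module category, with action right exact in $\cD$, is equivalent to the category $\cD_A$ of right modules over an algebra $A$ in $\cD$ \cite[\S2]{DSS}. Every right exact module functor $\cD_A\to\cD_B$ is isomorphic to $-\ot_A\Pi$ for a bimodule $\Pi$ \cite[\S7.11]{EGNO}.

\subsection{A recognition criterion}

\begin{proposition}\label{prop:criterion}
Let $\cC$ be a finite semigroup category with right exact product. Let it act on a finite category $\cR$, the action $\bullet$ being right exact in both variables. Suppose that
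\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item the right exact module endofunctors of $\cR$ form a finite tensor category $\cD$;
\item there is an adjunction $F\dashv U$ of module functors, with $U\colon\cC\to\cR$ exact and faithful.
\end{enumerate}
Then $\cC$ is equivalent, as a semigroup category, to a Rees category over $\cD$.
\end{proposition}

\begin{proof}
Cokernels in $\cD$ are pointwise, so $\cR$ is a left $\cD$-module category of the form $\cD_A$. The monad $B=UF$ is an algebra in $\cD$. By Beck's theorem, $U$ induces an equivalence between $\cC$ and the category of $B$-modules in $\cR$, that is, of $(B,A)$-bimodules in $\cD$. Moreover, if $\varepsilon$ denotes the counit, then every $Y\in\cC$ is the coequalizer of
\begin{equation}\label{eq:beck}
\varepsilon_{FUY},\ FU\varepsilon_Y\colon FUFUY\rightrightarrows FUY.
\end{equation}

For $r\in\cR$ put $\pi(r)=r\bullet F(-)$. This is a right exact module endofunctor of $\cR$, with structure maps
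\begin{equation}\label{eq:pi}
(r\bullet Fr')\bullet c\cong r\bullet(Fr'\ot c)\cong r\bullet F(r'\bullet c).
\end{equation}
The counit makes it a right $B$-module in $\cD$. For $Z\in\cD$, the structure maps of $Z$ give isomorphisms $\pi(Zr)\cong Z\pi(r)$ of right $B$-modules. So $\pi\colon\cD_A\to\cD_B$ is a right exact $\cD$-module functor, and $\pi\cong-\ot_A\Pi$ for some bimodule $\Pi$. The product of $\Rees(\cD;B,A;\Pi)$ then reads $M*N=\pi(M)\ot_BN$, and its associator is induced by $\pi(Zr)\cong Z\pi(r)$ for $Z=\pi(M)$ and $r=N$.

For $X,Y\in\cC$ consider
\[\pi(UX)(UY)=UX\bullet FUY\xrightarrow{\,UX\bullet\varepsilon_Y\,}UX\bullet Y\cong U(X\ot Y).\]
Since $UX\bullet-$ preserves the coequalizer \eqref{eq:beck}, this induces a natural isomorphism
\[\theta_{X,Y}\colon UX*UY\to U(X\ot Y).\]
It is $B$-linear because $\varepsilon$ is a module transformation.

It remains to compare the two morphisms $(UX*UY)*UV\to U(X\ot(Y\ot V))$ built from $\theta$ and the associators. We may precompose them with the canonical epimorphism from $(UX\bullet FUY)\bullet FUV$. We claim that both become
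\begin{align*}
(UX\bullet FUY)\bullet FUV&\cong UX\bullet(FUY\ot FUV)\\
&\xrightarrow{\,UX\bullet(\varepsilon_Y\ot\varepsilon_V)\,}UX\bullet(Y\ot V)\cong U\big(X\ot(Y\ot V)\big).
\end{align*}
For the morphism that uses the associator of $\cC$, this is the module functor axiom for $U$. For the other one, it follows from \eqref{eq:pi} and the fact that
\[FUY\ot V\cong F(UY\bullet V)\cong FU(Y\ot V)\xrightarrow{\ \varepsilon\ }Y\ot V\]
equals $\varepsilon_Y\ot V$.
\end{proof}

\subsection{Exact products}\label{ssec:exact}

\begin{proposition}\label{prop:exactcase}
A simple finite semigroup category $\cC$ with exact product is equivalent to a Rees category.
\end{proposition}

\begin{proof}
The objects $y$ with $y\ot\cC=0$ form a proper ideal, so they are zero. The same holds for those with $\cC\ot y=0$. Let $\cR$ be a minimal non-zero topologizing subcategory stable under right multiplication. Then $\cR$ is a simple $\cC$-category of finite type. Condition (i) of Proposition \ref{prop:criterion} holds by Corollary \ref{cor:max}(a) and Theorem \ref{thm:schur}.

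Let $r_0$ be the direct sum of the simple objects of $\cR$, and put $U=r_0\ot-\colon\cC\to\cR$. This is an exact module functor. If $U(y)=0$, then $\cR\ot y=0$. The objects with the latter property form a proper ideal of $\cC$, so $U$ is faithful.

Each $x\ot-\colon\cR\to\cC$ is an exact module functor. The subquotients of the objects $x\ot r$, with $x\in\cC$ and $r\in\cR$, form a non-zero ideal, so they exhaust $\cC$. By Proposition \ref{prop:adj}, the left adjoint of $U$ is a module functor. This is condition (ii).
\end{proof}

\subsection{Finitary products}\label{ssec:finitary}

Let $\cA$ be a simple finitary semigroup category and $\cC=\widehat\cA$. Let $x_1,\dots,x_n$ be the indecomposable objects of $\cA$, with simple tops $L_1,\dots,L_n$ in $\cC$, and put $c=\bigoplus_ax_a$.

The objects $x$ with $c\ot x\ot c=0$ generate a proper ideal, so they are zero. The direct summands of sums of copies of $c\ot x_a\ot c$ are closed under tensoring on both sides, so they exhaust $\cA$. Thus $[x]\mapsto[c\ot x\ot c]$ has a strictly positive matrix on the split Grothendieck group. Its left and right Perron--Frobenius eigenvectors are unique up to scalars, so they are also eigenvectors of the commuting operators $c\ot-$ and $-\ot c$. We obtain a function $d$ on $\cA$, additive on direct sums and positive on non-zero objects, an element $w=\sum_aw_a[x_a]$ with all $w_a>0$, and $\lambda,\mu>0$ such that
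\begin{equation}\label{eq:PF2}
d(c\ot x)=\lambda d(x),\quad d(x\ot c)=\mu d(x),\quad[c]\,w=\lambda w,\quad w\,[c]=\mu w.
\end{equation}
The eigenvalues for $d$ and for $w$ agree because $d(w)\neq0$.

Since $c\ot-$ is right exact and non-zero, there is $i$ with $c\ot L_i\neq0$. Call an ideal of morphisms \emph{right stable} if it is stable under tensoring on the right. As $\End(x_i)$ is local, there is a largest right stable ideal $\cJ$ not containing $\id_{x_i}$.

\begin{lemma}
The right $\cA$-module $\cA/\cJ$ is simple transitive.
\end{lemma}

\begin{proof}
Let $m_{ab}$ be the multiplicity of $x_b$ in $x_a\ot c$. By \eqref{eq:PF2}, the matrix with entries $m_{ab}\,d(x_b)/(\mu\, d(x_a))$ is stochastic and has the strictly positive stationary vector $(w_ad(x_a))_a$. So all its states are recurrent. In other words, the $x_a$ split into classes which are closed under taking summands of $-\ot c$, and on which this operation is transitive.

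The morphisms factoring through sums of indecomposables outside the class of $x_i$ form a right stable ideal not containing $\id_{x_i}$, so they lie in $\cJ$. A right stable ideal strictly containing $\cJ$ contains $\id_{x_i}$, hence the identities of the whole class, hence everything. The action is non-zero because $x_i$ is a summand of a product $x_i\ot c\ot\dots\ot c$.
\end{proof}

Put $\cR=\widehat{\cA/\cJ}\subseteq\cC$, with its actions $\bullet$ and $\act$ from Example \ref{ex:adjoint}. For $r\in\cR$ and $y\in\cC$, the object $r\bullet y$ is the largest quotient of $r\ot y$ in $\cR$. For $z\in\cA$, write $\bar z$ for its largest quotient in $\cR$. These are the projective objects of $\cR$, and $\bar z\bullet c=\overline{z\ot c}$.

\begin{lemma}\label{lem:proj}
For $x,z\in\cA$, the object $x\ot\bar z$ is projective in $\cC$, and the epimorphism $x\ot\bar z\ot c\to x\ot\overline{z\ot c}$ is invertible.
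\end{lemma}

\begin{proof}
Let $\nu(x,z)$ be the value of $d$ on the projective cover of $x\ot\bar z$. It is additive in both variables. Tensoring the cover with $c$, on the left or on the right, gives
\[\nu(c\ot x,z)\le\lambda\,\nu(x,z),\qquad\nu(x,z\ot c)\le\mu\,\nu(x,z).\]
Take $x=x_a$ and $z=x_b$, multiply by $w_aw_b$ and sum. By \eqref{eq:PF2} both inequalities become equalities, so they are equalities for all $x$ and $z$.

Let $q_1\xrightarrow{f}q_0\to x\ot\bar z\to0$ be a minimal projective presentation. The epimorphism
\[c\ot q_0\ot c\to(c\ot x)\ot\overline{z\ot c}\]
is a projective cover, because $d(c\ot q_0\ot c)=\lambda\mu\,\nu(x,z)=\nu(c\ot x,z\ot c)$. It kills the image of $c\ot f\ot c$, so this morphism lies in the radical of $\cA$. Now the morphisms $f$ for which $c\ot f\ot c$ is radical form an ideal of the semigroup category $\cA$, since every object is a summand of a sum of copies of $c$. This ideal does not contain $\id_c$, so it is zero. Hence $f=0$ and $x\ot\bar z$ is projective.

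The epimorphism in the statement is therefore one between projective objects with the same value $\mu\,\nu(x,z)$ of $d$. So it is invertible.
\end{proof}

\begin{proposition}\label{prop:finitarycase}
The semigroup category $\cC=\widehat\cA$ is equivalent to a Rees category.
\end{proposition}

\begin{proof}
Condition (i) of Proposition \ref{prop:criterion} is Corollary \ref{cor:schur}. Put $F=c\ot-\colon\cR\to\cC$. By Lemma \ref{lem:proj} and right exactness, the quotient maps $F(r)\ot y\to F(r\bullet y)$ are invertible. So $F$ is a module functor, and it preserves projective objects. Its right adjoint $U$ is therefore an exact module functor for the adjoint actions $\act$.

The direct summands of the objects $F(\bar z)$ are closed under direct sums and under tensoring with $\cA$ on both sides. They are not all zero, since $F(\bar x_i)$ maps onto $c\ot L_i$. So they exhaust $\cA$, which means that $U$ is faithful.

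For $x\in\cA$, the functor $\Lambda_x\colon y\mapsto y(x\ot-)$ on $\cC$ is an exact module functor for $\act$. The subquotients of the objects $\Lambda_x(r)$, with $x\in\cA$ and $r\in\cR$, form a topologizing subcategory stable under $\act$ and under all $\Lambda_x$. It corresponds to an ideal of $\cA$. It is non-zero, because $x_i$ is a summand of $c\ot c$ and so $\Lambda_c(L_i)\neq0$. Hence it is all of $\cC$.

By Proposition \ref{prop:adj}, the right adjoint $G$ of $U$ is an exact module functor for $\act$, and $U\dashv G$ is an adjunction of module functors. Passing to left adjoints as in Example \ref{ex:adjoint}, we find that $F\dashv U$ is an adjunction of module functors for the original actions of $\cA$. By right exactness the same holds for the actions of $\cC$. This is condition (ii).
\end{proof}

\subsection{The Rees theorem}

Propositions \ref{prop:reessimple}, \ref{prop:exactcase} and \ref{prop:finitarycase} together give the main result.

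\begin{theorem}\label{thm:rees}
\leavevmode
\begin{enumerate}[leftmargin=0.8cm]
\item A finitary semigroup category is simple if and only if it is equivalent to $\Proj\cC$, where $\cC$ is a Rees category whose functor $\Omega$ is faithful on $\Proj\cC$.
\item A finite semigroup category with exact product is simple if and only if it is equivalent to a Rees category whose functor $\Omega$ is faithful.
\end{enumerate}
\end{theorem}

In both constructions the tensor category depends on the choice of $\cR\subseteq\cC$, but only mildly.

\begin{proposition}
Up to Morita equivalence, the finite tensor category constructed above does not depend on the choice of $\cR$.
\end{proposition}

\begin{proof}
Let $\cR$ and $\cR'$ be two choices, regarded as simple $\cS$-categories; in the finitary case we use the adjoint actions. Restricting the two functors $U$ gives exact faithful module functors $\cR'\to\cR$ and $\cR\to\cR'$. By Lemma \ref{lem:simple}, the first of them satisfies the hypotheses of Proposition \ref{prop:adj}. Call it $V$, and let $V^L$ be its left adjoint. Then $B=VV^L$ is an algebra in $\cD=\End_\cS(\cR)$, and $\cR'$ is the category of $B$-modules in $\cR$. The functors $\Phi\mapsto V\Phi V^L$ and $W\mapsto W\ot_B-$ are mutually inverse monoidal equivalences between $\End_\cS(\cR')$ and the category of $B$-bimodules in $\cD$. Here $W\ot_B-$ is exact by Corollary \ref{cor:max}(a).
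\end{proof}

\section{Cells, bialgebras and the pentagon equation}\label{sec:cons}

\subsection{Cells of finitary \texorpdfstring{$2$}{2}-categories}

Let $\cA$ be any finitary semigroup category, for instance the one given by a finitary $2$-category. For indecomposable objects, write $x\le y$ if $y$ is a summand of an object obtained from $x$ by tensoring on the left and on the right. The equivalence classes of this preorder are the \emph{two-sided cells}. A cell $J$ is \emph{idempotent} if one of its members is a summand of a product of two of its members.

Fix $x\in J$, and consider the full subcategory of direct sums of indecomposables $y\ge x$. It has a largest ideal which is stable under $\cA$ on both sides and does not contain $\id_x$. Let $\cA_J$ be the quotient. Its indecomposable objects are the members of $J$, and it has no non-zero proper $\cA$-stable ideals. It is the part of the $J$-simple quotient of \cite{MM1} that is supported on $J$.

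\begin{corollary}
If $J$ is idempotent, then $\cA_J$ is the category of projective objects of a Rees category over a finite tensor category.
\end{corollary}

\begin{proof}
We check that $\cA_J$ is simple. Its products generate a non-zero $\cA$-stable ideal, so some triple product is non-zero. Hence the $\cA$-stable ideal of morphisms $f$ with $\cA_J\ot f\ot\cA_J=0$ is proper, and so it is zero. If $\cI$ is a non-zero ideal of $\cA_J$, then $\cA_J\ot\cI\ot\cA_J$ generates a non-zero $\cA$-stable ideal contained in $\cI$. So $\cI$ is everything.
\end{proof}

\subsection{Modules over bialgebras}

Let $\cC$ be a finite semigroup category with exact product, for instance the category of finite-dimensional modules over a finite-dimensional bialgebra, quasi-bialgebra or weak bialgebra. Choose a maximal chain $0=\cC_0\subset\dots\subset\cC_m=\cC$ of ideals that are closed under extensions. The Serre quotients $\cQ=\cC_j/\cC_{j-1}$ are finite semigroup categories with exact product. We call them the \emph{layers} of $\cC$.

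\begin{corollary}
Each layer $\cQ$ either has zero product, or has an ideal which contains all its simple objects and is a Rees category over a finite tensor category.
\end{corollary}

\begin{proof}
The category $\cC$ acts on $\cQ$ on both sides, and no non-zero proper Serre subcategory is stable. Let $\cQ_0$ be a minimal non-zero stable topologizing subcategory. Its closure under extensions is stable, so $\cQ_0$ contains all simple objects.

Suppose that the product is non-zero. Then the products generate $\cQ$ as a Serre subcategory, so some triple product of simple objects is non-zero. Hence the objects $y$ with $\cQ_0\ot y\ot\cQ_0=0$ form a proper stable Serre subcategory, which must be zero. If $\cI$ is a non-zero ideal of $\cQ_0$, then $\cQ_0\ot\cI\ot\cQ_0$ generates a non-zero stable topologizing subcategory of $\cI$, so $\cI=\cQ_0$. Thus $\cQ_0$ is simple, and Theorem \ref{thm:rees} applies.
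\end{proof}

\subsection{The pentagon equation}

A \emph{finite invertible solution of the pentagon equation} consists of a finite non-empty set of colours, finite-dimensional spaces $V_{ab}^c$, and isomorphisms
\[\bigoplus_eV_{ab}^e\ot V_{ec}^d\longrightarrow\bigoplus_fV_{af}^d\ot V_{bc}^f\]
satisfying the pentagon identity. This is the same as a finite semisimple semigroup category. Call the solution \emph{connected} if, for all colours $a$ and $b$, the colour $b$ occurs in some product $c\ot a\ot c'$. The category is then simple, and Theorem \ref{thm:rees} gives the following extension of \cite{BS,Dav,Mil} from one colour to any finite number.

\begin{corollary}
Every finite connected invertible solution of the pentagon equation is the associator of a semisimple Rees category over a finite tensor category.
\end{corollary}

\begin{remark}\label{rem:limits}
The hypotheses of Theorem \ref{thm:rees}(2) cannot be weakened in either of the two obvious ways. Recall from the proof of Proposition \ref{prop:reessimple} that, in a Rees category, $P*Y*P$ is projective for every object $Y$ when $P$ is a projective generator.
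\begin{enumerate}[leftmargin=0.8cm]
\item One cannot test simplicity on Serre subcategories only. On $k[x]/(x^2)$-modules, let the product of $X$ and $Y$ be $X\ot_kY$ with $x$ acting as zero. This product is exact, and there are no non-zero proper Serre subcategories at all. But no non-zero product is projective.
\item One cannot replace ``exact'' by ``right exact''. Let $\cA$ be the finitary monoidal category with indecomposable objects $\mathbf 1$ and $E=E\ot E$, whose morphisms are spanned by the identities and by $\eta\colon\mathbf 1\to E$, with $\eta\ot E=0=E\ot\eta$. In $\widehat\cA$ the simple objects are $\mathbf 1$ and the cokernel $L$ of $\eta$, and $L\ot L\cong E$ contains $\mathbf 1$. So no non-zero proper topologizing subcategory is stable under the product. But for $P=\mathbf 1\oplus E$, the object $P\ot L\ot P$ has the non-projective summand $L$.
\end{enumerate}
In the second example, the semisimple objects form a proper topologizing subcategory stable under both internal homs. We do not know whether a finite closed semigroup category is a Rees category as soon as it has no non-zero proper topologizing subcategory stable under the product, and none stable under the internal homs.
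\end{remark}

\end{document}
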